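\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[all]{xy}

\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\Lk}{\Lambda_k}
\newcommand{\lra}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\lla}[1]{\overset{#1}{\longleftarrow}}
\newcommand{\mmod}{/\mkern-4mu/}
\DeclareMathOperator{\Twist}{Twist}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}

\title{A Short Proof of the Transchromatic Twisted Character Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Character theory describes the Morava $E$-theory of a finite group by means of a cohomology theory of lower height, at the price of replacing the classifying space by an iterated free loop space. Hopkins, Kuhn, and Ravenel \cite{hkr} did this with a rational theory as the target, and Stapleton \cite{tgcm} did it for each height $t$ below the height $n$ of the source. Neither theorem takes account of the rotation of loops. In \cite{twist} Stapleton found a refinement that does. We give a short, self-contained proof of this refinement.

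Let $G$ be a finite group, let $X$ be a finite $G$-CW complex, and put $h=n-t$. The image of a continuous homomorphism $\al:\Z_p^h \to G$ has a fixed point space $X^\al$ and a centralizer $C(\al)$. Adjoining $p$-power roots of the elements of this image enlarges $C(\al)$ to a group $T(\al)$, which still acts on $X^\al$ and has $(\Q_p/\Z_p)^h$ as a quotient. The space
\[
\Twist_h(X) = \coprod_{[\al]} ET(\al)\times_{T(\al)} X^{\al},
\]
with one summand for each conjugacy class of homomorphisms, is a $p$-adic model for the loop space modulo rotation. Stapleton constructs a ring $B_t$, over which the $p$-divisible group of $E_n$ is an extension of a constant group by a formal group of height $t$, and a twisted character map $\Upsilon_G$ with coefficients in $B_t$. We recall both constructions below. His main theorem is the following.

\begin{mainthm}
Let $0\le t<n$, let $G$ be a finite group, and write $L=L_{K(t)}E_n$. The map
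\[
B_t\otimes_{E_n^0}E_n^*(EG\times_G X) \lra{} B_t^*\otimes_{L^*(B(\Q_p/\Z_p)^{h})} L^*(\Twist_{h}(X))
\]
induced by $\Upsilon_G$ is an isomorphism of Borel equivariant cohomology theories on finite $G$-CW complexes.
\end{mainthm}

The proof in \cite{twist} follows \cite{tgcm} and refers to it for several steps. It shows that $\Twist_h$ commutes with geometric realization, and then uses a simplicial resolution and the Bousfield--Kan spectral sequence to reduce to abelian groups. A K\"unneth theorem for the target reduces further to cyclic groups. There $\Upsilon_G$ is identified with a map of $p$-divisible groups, which is invertible by the universal property of $B_t$. The untwisted theorem has also been derived from Lurie's base change theorem for tempered cohomology \cite{lurie}; see \cite{benmoshe,ragimov} for recent developments along those lines. An unpublished method of Lurie for building the twisted maps from the untwisted ones is mentioned in \cite{twist}.

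Our proof uses no simplicial objects, spectral sequences, or $p$-divisible groups, and it assumes no character theorem. A change of variables first turns the topological part of $\Upsilon_G$ into a projection followed by an inclusion. We then argue by induction on the order of $G$, with $X$ a point.
\begin{itemize}
\item If $G$ is abelian, the two sides are free $B_t$-modules of the same rank. Over each residue field the map is onto, by the Chinese remainder theorem.
\item If $G$ is not abelian, it has an irreducible representation $V$ of dimension at least two. Then $\PP(V)$ has no fixed points, so the theorem holds for $\PP(V)$ and $\PP(V)\times\PP(V)$, and a diagram chase gives it for a point.
\end{itemize}
The chase requires descent only for the source, where it is the projective bundle theorem. Of the twisted target it requires only that one restriction map be injective, and a single eigenspace in $V$ is enough to see this.

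Several of the ingredients are old. Descent along a flag bundle is due to Quillen \cite{quillen}, and it was brought into character theory in \cite[Section 2]{hkr}; our chase is a variant of that argument. Induction on the order of a group by means of a fixed point free space made from a representation is a standard device, for which see \cite{mnn}. Our use of the Chinese remainder theorem corresponds to the Vandermonde calculations in \cite[Section 6]{hkr} and \cite[Section 2]{tgcm}. The theorem and the objects in it are Stapleton's, and only the shorter route to it is claimed here.

\section{Notation and Conventions}
Fix a prime $p$ and integers $0\le t<n$, and put $h=n-t$. We abbreviate $E_n$ to $E$ and $L_{K(t)}E_n$ to $L$. These are even periodic ring spectra with Noetherian coefficient rings
\[
E^0 = W(\mathbb{F})\powser{u_1,\ldots,u_{n-1}}, \qquad L^0 = E^0[u_t^{-1}]^{\wedge}_{I_t}
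\]
(see \cite[Theorem 1.5.4]{hovey}). Here $\mathbb{F}$ is a perfect field of characteristic $p$, $u_0=p$, and $I_\nu=(u_0,\ldots,u_{\nu-1})$, so that $I_0=0$. The pair $(R,\nu)$ will stand for either $(E,n)$ or $(L,t)$. We write $Y\mmod\Gamma$ for the Borel construction of an action of a discrete group $\Gamma$ on a space $Y$.

Choose a coordinate $x\in \widetilde{E}^0(BS^1)$, with formal group law $F$, and use its image as a coordinate for $L$. A character $\chi:\Gamma\to S^1$ has an Euler class $e(\chi)=(B\chi)^*x$, whose pullbacks we also call $e(\chi)$. The series $F(x,y)-y$ is $x$ times a unit of $E^0\powser{x,y}$. Pulling back along the pair of characters $(\chi/\chi',\chi')$ gives
\begin{equation}\label{difference}
e(\chi)-e(\chi') = (\text{unit})\cdot e(\chi/\chi') \quad\text{in } E^0(B\Gamma).
\end{equation}

We need two standard calculations. The first is the Leray--Hirsch theorem \cite[Theorem 15.47]{switzer}: if $Y\to Z$ is a fibration over a CW complex, and $z_1,\ldots,z_N\in R^0(Y)$ restrict to an $R^*$-basis for the cohomology of each fiber, then they form an $R^*(Z)$-basis for $R^*(Y)$. The base need not be finite. Indeed, the $z_i$ define a map $R^*(Z')^N\to R^*(Y\times_Z Z')$ of additive cohomology theories on CW complexes $Z'$ over $Z$, and it is an isomorphism on points. In particular, if $V$ is a $d$-dimensional complex representation of $\Gamma$, then $R^*(\PP(V)\mmod\Gamma)$ is free over $R^*(B\Gamma)$ on $1,\xi,\ldots,\xi^{d-1}$, where $\xi$ is the Euler class of the tautological line bundle.

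The second concerns a finite abelian group $A$. Write its character group as a direct sum of cyclic groups with generators $\chi_1,\ldots,\chi_r$, and let $m_j$ be the $p$-part of the order $a_j$ of $\chi_j$. Then $R^*(BA)$ is free over $R^*$ on the monomials
\begin{equation}\label{monomials}
e(\chi_1)^{i_1}\cdots e(\chi_r)^{i_r}, \qquad 0\le i_j<m_j^{\nu},
\end{equation}
and each $e(\chi_j)$ is nilpotent modulo $I_\nu$ (compare \cite[Section 5]{hkr}). To see this, note that $R^0$ is $I_\nu$-complete and that $[a_j](x)$ is a unit multiple of $x^{m_j^\nu}$ modulo $I_\nu$. The Gysin sequence and Weierstrass preparation then settle the cyclic case, and the Leray--Hirsch theorem takes care of products.

\begin{prop}\label{free}
Let $1\to A\to\Gamma\to\bar\Gamma\to 1$ be an exact sequence of discrete groups, with $A$ as above, and suppose that each $\chi_j$ has been extended to a character of $\Gamma$. For any $\bar\Gamma$-CW complex $Y$, the monomials \eqref{monomials} form a basis for $R^*(Y\mmod\Gamma)$ over $R^*(Y\mmod\bar\Gamma)$.
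\end{prop}
\begin{proof}
Apply the Leray--Hirsch theorem to $Y\mmod\Gamma\to Y\mmod\bar\Gamma$, which has fiber $BA$.
\end{proof}

\section{The Coefficient Ring}
Set
\[
\Lambda=\Z_p^h, \qquad \Lk=\Lambda/p^k\Lambda, \qquad Q_k=\Q_p^h/p^k\Lambda, \qquad Q=Q_0.
\]
There is an exact sequence of discrete groups $0\to\Lk\to Q_k\to Q\to 0$. Every character of $\Lk$ extends to $Q_k$ because $S^1$ is divisible. By Proposition \ref{free}, $E^0(BQ_k)$ is a free module over $E^0(BQ)$.

Let $S=L^0(BQ)$, and let $J\subset S$ be the ideal generated by $I_t$ and the kernel of the augmentation $S\to L^0$. If $t>0$, then the mod $p$ homology equivalence $BQ\to (BS^1)^h$ gives $S=L^0\powser{q_1,\ldots,q_h}$ and $J=I_t+(q_1,\ldots,q_h)$. If $t=0$, then $BQ$ is rationally acyclic, so $S=L^0$ and $J=0$. In both cases $L^*(BQ)$ vanishes in odd degrees, and $S$ is Noetherian and flat over $E^0$.

\begin{definition}\label{ring}
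Let
\[
D=\colim_k\ S\otimes_{E^0(BQ)}E^0(BQ_k),
\]
with the colimit taken along the quotient maps $Q_{k+1}\to Q_k$. Let $\Sigma\subset D$ consist of the classes $e(\psi)$, where $k\geq 1$ and $\psi$ is a character of $Q_k$ that is nontrivial on $\Lk$. Define $B_t$ to be the $J$-adic completion of $D[\Sigma^{-1}]$.
\end{definition}

This is the ring of \cite[Section 3]{twist}. There $D$ is completed, a set of elements is inverted, and the result is completed again. The inverted elements are the values of a coordinate $y$ on the \'etale quotient of the $p$-divisible group at certain $p^k$-torsion points, indexed by the nontrivial characters of $\Lk$. By its construction $y\equiv x^{p^{kt}}$ modulo $I_t$ \cite[Section 2.1]{tgcm}, so modulo $J$ these values are the powers $e(\psi)^{p^{kt}}$. The two recipes therefore give the same ring modulo every power of $J$. When $t=0$ we are following the topological description in \cite{twist}, for which $B_0$ is the ring of \cite{hkr}.

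The next proposition contains everything that we use about $B_t$.

\begin{prop}\label{properties}
The ring $B_t$ has the following properties.
\begin{enumerate}
\item[(i)] It is flat over $S$, and hence over $E^0$.
\item[(ii)] Each of its maximal ideals contains the image of $J$.
\item[(iii)] If two characters $\psi,\psi'$ of $Q_k$ differ on $\Lk$, then $e(\psi)-e(\psi')$ is a unit in $B_t$.
\end{enumerate}
\end{prop}
\begin{proof}
The ring $D[\Sigma^{-1}]$ is flat over $S$, being a localization of a filtered colimit of free modules. The completion of a flat module over a Noetherian ring at any ideal is flat \cite[Tag 0912]{stacks}, which gives (i). For $b\in JB_t$ the geometric series provides an inverse to $1-b$, which gives (ii). Part (iii) follows from \eqref{difference}, since $e(\psi/\psi')\in\Sigma$.
\end{proof}

\section{The Twisted Character Map}
Fix a finite group $G$ and an integer $k$ such that every continuous homomorphism $\al:\Lambda\to G$ factors through $\Lk$. We use the same $k$ for all subgroups of $G$.

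\subsection{The Topological Map}
The group $T(\al)$ is the quotient of $C(\al)\times\Q_p^h$ by the central subgroup of pairs $(\al(l)^{-1},l)$ with $l\in\Lambda$. Write $[g,s]$ for the class of $(g,s)$. Since $\al$ kills $p^k\Lambda$, there are exact sequences of discrete groups
\begin{gather}
1\lra{}\Lk\lra{} C(\al)\times Q_k\lra{} T(\al)\lra{}1, \label{cover}\\
1\lra{} C(\al)\lra{} T(\al)\lra{} Q\lra{}1. \label{extension}
\end{gather}
For a $G$-space $X$, the group $T(\al)$ acts on $X^\al$ by $[g,s]\cdot z=gz$, and
\[
\Twist_h(X)=\coprod_{[\al]}X^\al\mmod T(\al)
\]
is a space over $BQ$ by \eqref{extension}. For each $\al$ we have maps
\begin{equation}\label{span}
X\mmod G \lla{\theta} \big(X^\al\mmod C(\al)\big)\times BQ_k \lra{\pi} X^\al\mmod T(\al).
\end{equation}
The map $\theta$ forgets $BQ_k$ and then applies the inclusions $X^\al\subseteq X$ and $C(\al)\subseteq G$. The map $\pi$ is induced by \eqref{cover} and lies over $BQ_k\to BQ$.

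In \cite{twist} the middle space is written as $X^\al\mmod T(\gamma_k\times\al)$, where $\gamma_k:\Lambda\to\Lk$ is the quotient map, and $\theta$ is induced by $[l,g,s]\mapsto g\al(l)^{-1}$. To compare the two descriptions, use the isomorphism
\[
C(\al)\times Q_k\lra{\cong} T(\gamma_k\times\al), \qquad (g,s)\mapsto[0,g,s],
\]
whose inverse is $[l,g,s]\mapsto(g\al(l)^{-1},s+l)$. It turns the map just mentioned into $(g,s)\mapsto g$. It turns the projections onto $T(\gamma_k)\cong Q_k$ and $T(\al)$ into $(g,s)\mapsto s$ and $(g,s)\mapsto[g,s]$. Thus \eqref{span} is the diagram used there.

\subsection{The Algebraic Map}
Apply Proposition \ref{free} to $\Lk\to Q_k\to Q$ and to \eqref{cover}, using the same characters of $Q_k$ both times. It shows that the product map
\[
E^0(BQ_k)\otimes_{E^0(BQ)}E^*(X^\al\mmod T(\al)) \lra{} E^*\big((X^\al\mmod C(\al))\times BQ_k\big)
\]
carries a basis over $E^*(X^\al\mmod T(\al))$ to a basis, and so is an isomorphism. Following its inverse by the maps induced by $E^0(BQ_k)\to B_t$ and $E\to L$, we obtain a ring homomorphism
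\[
\rho_\al: E^*\big((X^\al\mmod C(\al))\times BQ_k\big)\lra{} B_t\otimes_S L^*(X^\al\mmod T(\al)).
\]
It is characterized by $\rho_\al(b\cdot\pi^*y)=b\otimes y$ for $b\in E^0(BQ_k)$ and $y\in E^*(X^\al\mmod T(\al))$.

The twisted character map has the components $\rho_\al\circ\theta^*$. Increasing $k$ only precomposes $\theta$ and $\pi$ with the map induced by $Q_{k+1}\to Q_k$, so it leaves these components unchanged. Put
\begin{align*}
\cE_G^*(X)&=B_t\otimes_{E^0}E^*(X\mmod G),\\
\cT_G^*(X)&=B_t\otimes_S L^*(\Twist_h(X))=\prod_{[\al]}B_t\otimes_S L^*(X^\al\mmod T(\al)).
\end{align*}
By periodicity, $\cT_G^*(X)$ is the target in the main theorem. From now on
\[
\Upsilon_G(X):\cE_G^*(X)\lra{}\cT_G^*(X)
\]
denotes the $B_t$-linear extension of the twisted character map.

\begin{prop}\label{cells}
The map $\Upsilon_G$ is a map of cohomology theories on finite $G$-CW complexes. If $\Upsilon_H(*)$ is an isomorphism for every isotropy group $H$ of such a complex $X$, then $\Upsilon_G(X)$ is an isomorphism.
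\end{prop}
\begin{proof}
Fixed points and Borel constructions preserve homotopies and pushouts along inclusions of subcomplexes. Hence the three terms of \eqref{span} give cohomology theories in $X$. The tensor products above are exact, because $E^0(BQ_k)$ is free over $E^0(BQ)$ and because of Proposition \ref{properties}(i). All of the maps involved are defined for pairs and commute with the boundary maps. This proves the first claim.

For the second claim, by induction over the cells and the five lemma it is enough to identify $\Upsilon_G(G/H)$ with $\Upsilon_H(*)$. Suppose that $X$ is a $G$-set. As $[\al]$ varies, the components of the middle and right terms of \eqref{span} both correspond to the $G$-orbits of pairs $(\al,z)$ with $z\in X^\al$. Taking stabilizers of $z$, we see that the part of \eqref{span} belonging to $(\al,z)$ is obtained by applying $B(-)$ to
\[
G_z\lla{} C_{G_z}(\al)\times Q_k\lra{} T_{G_z}(\al),
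\]
where the subscripts mean that $\al$ is regarded as a map to $G_z$. Any pair in the orbit may be used, since conjugation identifies the resulting diagrams compatibly with the maps to $Q_k$ and $Q$. When $X=G/H$, each orbit contains a pair $(\beta,eH)$, and $\beta:\Lambda\to H$ is unique up to conjugacy in $H$. So we obtain exactly the diagrams \eqref{span} for the $H$-space $*$.
\end{proof}

\subsection{The Isomorphism}
We treat abelian groups first.

\begin{prop}\label{abelian}
If $A$ is a finite abelian group, then $\Upsilon_A(*)$ is an isomorphism.
\end{prop}
\begin{proof}
Choose $\chi_1,\ldots,\chi_r$ as in \eqref{monomials}, put $x_j=e(\chi_j)$, and let $m$ be the $p$-part of $|A|$. For each $\al:\Lambda\to A$ and each $j$, extend the character $(\chi_j\circ\al)^{-1}$ of $\Lk$ to a character $\psi_{\al j}$ of $Q_k$. The character $\chi_j/\psi_{\al j}$ of $A\times Q_k$ is trivial on the kernel in \eqref{cover}. It therefore descends to a character of $T(\al)$ that extends $\chi_j$. Call its Euler class $y_{\al j}$, and put $c_{\al j}=e(\psi_{\al j})\in B_t$. Applying $\rho_\al$ to the identity \eqref{difference} for $\chi_j$ and $\psi_{\al j}$ gives
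\begin{equation}\label{key}
\rho_\al\theta^*(x_j)-c_{\al j}=(\text{unit})\cdot y_{\al j}.
\end{equation}

By Proposition \ref{free} and \eqref{extension}, $L^*(BT(\al))$ is free over $L^*(BQ)$ on $m^t$ monomials in the $y_{\al j}$. There are $m^h$ homomorphisms $\al$, so $\cT_A^0(*)$ is a free $B_t$-module of rank $m^{h+t}=m^n$. So is $\cE_A^0(*)$, by \eqref{monomials}. Both theories are even and periodic on a point, and a surjection between free modules of the same finite rank is an isomorphism. By Nakayama's lemma it is thus enough to show that
\[
(f_\al)_\al:\ \kappa\otimes_{E^0}E^0(BA)\lra{}\prod_\al K_\al, \qquad K_\al=\kappa\otimes_S L^0(BT(\al)),
\]
is onto whenever $\kappa$ is the quotient of $B_t$ by a maximal ideal. Here $f_\al$ is the $\kappa$-algebra map induced by $\rho_\al\theta^*$.

Restriction to $BA$ gives an isomorphism $L^0\otimes_S L^0(BT(\al))\cong L^0(BA)$, because it carries a basis to a basis. Since $J$ vanishes in $\kappa$, it follows that $K_\al\cong\kappa\otimes_{L^0}L^0(BA)$ and that the generators $y_{\al j}$ of this $\kappa$-algebra are nilpotent. Hence $K_\al=\kappa\oplus\mathfrak{n}$, where $\mathfrak{n}=(y_{\al 1},\ldots,y_{\al r})$ is a nilpotent ideal. By \eqref{key} the elements $f_\al(x_j-c_{\al j})$ also generate $\mathfrak{n}$. Their monomials of degree $i$ span $\mathfrak{n}^i/\mathfrak{n}^{i+1}$, so $f_\al$ is onto.

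Now let $\al\ne\beta$, and choose $j$ with $\chi_j\circ\al\ne\chi_j\circ\beta$. By \eqref{key}, a prime ideal containing both $\ker f_\al$ and $\ker f_\beta$ would contain $x_j-c_{\al j}$ and $x_j-c_{\beta j}$. Their difference is a unit by Proposition \ref{properties}(iii), so there is no such prime. The kernels are therefore pairwise comaximal, and $(f_\al)_\al$ is onto by the Chinese remainder theorem.
\end{proof}

For the other groups we need one fact about the target.

\begin{prop}\label{injective}
If $V$ is a nonzero finite-dimensional complex representation of $G$, then $\cT_G^*(*)\to\cT_G^*(\PP(V))$ is injective.
\end{prop}
\begin{proof}
Fix $\al$. The abelian group $\Lk$ acts on $V$ through $\al$, so for some character $\chi$ of $\Lk$ the eigenspace
\[
W=\{v\in V \mid \al(l)v=\chi(l)v \text{ for all } l\in\Lk\}
\]
is nonzero. It is stable under $C(\al)$, and $\PP(W)\subseteq\PP(V)^\al$. Extend $\chi$ to a character $\psi$ of $Q_k$, and let $(g,s)\in C(\al)\times Q_k$ act on $W$ as $\psi(s)g$. The kernel in \eqref{cover} acts trivially, so $W$ is a representation of $T(\al)$. The induced action on $\PP(W)$ is the given one, because $\psi(s)$ is a scalar. By the Leray--Hirsch theorem the composite
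\[
L^*(BT(\al))\lra{} L^*(\PP(V)^\al\mmod T(\al))\lra{} L^*(\PP(W)\mmod T(\al))
\]
is a split injection of $S$-modules. Hence the first map is one as well, and it remains injective after tensoring with $B_t$.
\end{proof}

\begin{thm}\label{main}
For every finite group $G$ and every finite $G$-CW complex $X$, the map $\Upsilon_G(X):\cE_G^*(X)\to\cT_G^*(X)$ is an isomorphism.
\end{thm}
\begin{proof}
We use induction on $|G|$. By Proposition \ref{cells} it suffices to treat $X=*$, and by Proposition \ref{abelian} we may assume that $G$ is not abelian. Choose an irreducible complex representation $V$ of dimension $d\ge2$, and put $P=\PP(V)$. Compact smooth $G$-manifolds admit finite $G$-CW structures \cite{illman}, so $P$ and $P\times P$ do. Since $V$ contains no invariant line, all of their isotropy groups are proper subgroups of $G$. By the inductive hypothesis and Proposition \ref{cells}, the middle and right vertical maps in the following diagram are isomorphisms:
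\[
\xymatrix{
\cE_G^*(*) \ar[r] \ar[d]_{\Upsilon_G(*)} & \cE_G^*(P) \ar@<.6ex>[r] \ar@<-.6ex>[r] \ar[d]^{\cong} & \cE_G^*(P\times P) \ar[d]^{\cong} \\
\cT_G^*(*) \ar[r] & \cT_G^*(P) \ar@<.6ex>[r] \ar@<-.6ex>[r] & \cT_G^*(P\times P).
}
\]
The parallel arrows are induced by the two projections.

The top row is an equalizer. Indeed, by the Leray--Hirsch theorem its second and third terms are free over $\cE_G^*(*)$ on the classes $\xi^i$ and $\xi_1^i\xi_2^j$, respectively, where $0\le i,j<d$. The two pullbacks of $\sum w_i\xi^i$ are $\sum w_i\xi_1^i$ and $\sum w_i\xi_2^i$, and these agree exactly when $w_i=0$ for all $i>0$.

In particular $\cE_G^*(*)\to\cE_G^*(P)$ is injective, so $\Upsilon_G(*)$ is injective. Now let $z\in\cT_G^*(*)$. Its image in $\cT_G^*(P)$ corresponds to a class $w\in\cE_G^*(P)$ whose two pullbacks agree. Thus $w$ comes from some $w_0\in\cE_G^*(*)$. The classes $z$ and $\Upsilon_G(*)(w_0)$ have the same image in $\cT_G^*(P)$, and so they are equal by Proposition \ref{injective}.
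\end{proof}

The theory $\cE_G^*$ is Borel equivariant by definition, so $\cT_G^*$ is too. Together with Proposition \ref{cells}, this proves the theorem stated in the introduction.

\subsection{Relation to \cite{tgcm}}
Nothing in the argument requires $Q$ to be nontrivial. If $\Q_p^h$ is replaced throughout by $\Lambda$, then $Q_k=\Lk$, $Q=0$, $S=L^0$, $J=I_t$, and $T(\al)=C(\al)$. Definition \ref{ring} then produces the completion $\hat{C}_t$ of the ring $C_t$ of \cite{tgcm}. The same proofs give an isomorphism
\[
\hat{C}_t\otimes_{E^0}E^*(X\mmod G)\lra{\cong}\prod_{[\al]}\hat{C}_t\otimes_{L^0}L^*(X^\al\mmod C(\al)),
\]
which is the completed form of the untwisted character theorem.

\end{document}
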